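\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{Short Proofs of the I-MMSE Relationship for Gaussian Channels with Feedback and Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Han and Song extended the I-MMSE relationship of Guo, Shamai and Verd\'u to Gaussian channels with feedback and/or memory. We give short proofs of their theorems in which the logarithm of the output density is never differentiated. In discrete time we expand it in a power series and sum a geometric series, under the original hypotheses. In continuous time we use the nonnegativity of relative entropy. This proves both of their continuous-time theorems at once, and under fewer hypotheses.
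\end{abstract}

\section{Introduction}

Let an input $X$ with $\E[X^2]<\infty$ be sent through the Gaussian channel
\begin{equation} \label{channel}
Y=\sqrt{snr}\,X+Z,
\end{equation}
where $Z$ is standard normal and independent of $X$. The I-MMSE relationship of Guo, Shamai and Verd\'u~\cite{gu05} expresses the growth rate of the mutual information through the minimum mean-square error (MMSE):
\begin{equation} \label{immse}
\frac{d}{d\,snr} I(X;Y)=\frac12\,\E\big[(X-\E[X|Y])^2\big].
\end{equation}
It also holds in continuous time~\cite{gu05}, and it has counterparts on abstract Wiener space~\cite{za05} and for general channels~\cite{pa07}. Its applications are surveyed in~\cite{gu13}.

With feedback the input itself moves with $snr$, and (\ref{immse}) fails~\cite{gu05}. Han and Song~\cite{hs15} found the terms that must be added, for systems that cover both feedback and memory. Their results are Theorem~3.1 of~\cite{hs15} in discrete time, and Theorems~4.2 and~4.3 in continuous time.\footnote{The journal version of their paper gives shorter formulas that are not valid in general, as they explain in~\cite{hsc}. We prove the formulas of~\cite{hs15}.} In related work, Piera and Parada~\cite{pp07} identify dynamical systems for which an analog of (\ref{immse}) holds. \"Ust\"unel~\cite{us11} differentiates the mutual information for adapted perturbations of Brownian motion by Malliavin calculus, under Sobolev-type hypotheses. Sedighizad and Seyfe~\cite{ss16} treat discrete-time feedback systems, assuming bounded continuous derivatives and a growth bound on the score functions.

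Han and Song realize the outputs for all values of $snr$ on the probability space of the message and the noise. They then differentiate $\log f(Y)$ along each sample path, where $f$ is the output density. Since $f$ is a mixture over the message, the derivative has to be moved through two integrals, and most of their effort goes into this. It requires the continuity in $snr$ of several terms involving conditional expectations. In continuous time it also requires Kolmogorov's continuity theorem under a bounded energy condition, followed by a six-step truncation argument to relax that condition.

We keep their probability space, but we do not differentiate $\log f$. In discrete time $0<f<1$, so the output entropy is
\[
H(Y)=\sum_{k\ge1}\frac1k\,\E\big[(1-f(Y))^k\big].
\]
The $k$th term averages an explicit bounded function over $k$ independent copies, or \emph{replicas}, of the message. The derivatives of these terms form a geometric series, whose sum is the desired formula. In continuous time the likelihoods are unbounded, and we use instead one replica drawn from the posterior. The nonnegativity of relative entropy then traps the difference quotient of the mutual information between two expectations of one explicit random variable. Pinsker's inequality shows that the two have the same limit.

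The ingredients are classical. Replicas and Bayes' rule (the Nishimori identity) give the usual statistical physics proof of (\ref{immse}); see~\cite{mi18}. Writing a logarithm through moments, as a rigorous substitute for the replica trick, is advocated in~\cite{ms20}. Differentiating the likelihood at a fixed output is the method of~\cite{pa07}. Integration by parts along an adapted direction goes back to Bismut~\cite{bi81} and is applied to $snr$-derivatives in~\cite{us11}. Our two-sided bound is the Gibbs--Bogoliubov inequality~\cite{bog}, and Lemma~\ref{ito} is an instance of the Donsker--Varadhan inequality~\cite{dv75}. What we add is the way they are combined.

Section~\ref{sec-old} illustrates the series on the channel (\ref{channel}). Sections~\ref{sec-dt} and~\ref{sec-ct} prove the discrete-time and continuous-time theorems, and Section~\ref{sec-future} lists two questions. Two elementary lemmas are proved in the Appendix.

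\section{A New Proof of an Existing Result} \label{sec-old}

From now on we write $\rho$ for $\sqrt{snr}$ and let it range over $\R$. A dot denotes the derivative in $\rho$ with the message and the noise held fixed. A hat denotes conditional expectation given the entire output. We write $\mu$ for the law of the message and $\varphi$ for the standard normal density on $\R^n$.

\begin{lem} \label{series}
Let $Y$ and $U$ be random vectors in $\R^n$ depending on $\rho$, where $Y$ has a density $f$ and equals a standard normal vector $Z$ at $\rho=0$. Suppose that $F=f(Y)$ lies in $(0,1]$ and is continuous in $\rho$, that $\E[|U|^2]$ is bounded on compact sets of $\rho$, and that
\begin{equation} \label{termwise}
\frac1k\,\frac{d}{d\rho}\E\big[(1-F)^k\big]=\E\big[F(1-F)^{k-1}\,Z\cdot U\big]
\end{equation}
for all $\rho$ and all $k\ge1$. Then $\frac{d}{d\rho}H(Y)=\E[Z\cdot U]$ for all $\rho$.
\end{lem}

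\begin{proof}
By monotone convergence, $H(Y)=-\E[\log F]=\sum_k\frac1k\E[(1-F)^k]$, which is finite at $\rho=0$. By (\ref{termwise}), the $N$th partial sum has derivative
\[
\E[Z\cdot U]-\E\big[(1-F)^N Z\cdot U\big].
\]
On a compact interval $K$ we have $m=\min_K F>0$. So the last term is at most $\|(1-m)^NZ\|_{L^2}\sup_K\|U\|_{L^2}$ in absolute value, and this tends to $0$. The derivatives therefore converge uniformly on $K$, and the series can be differentiated term by term.
\end{proof}

To recover (\ref{immse}), let $Y=\rho X+Z$, so that
\[
(1-F)^k=\int\prod_{j=1}^k\big(1-\varphi(Y-\rho x_j)\big)\,\mu(dx_1)\cdots\mu(dx_k).
\]
The factor $1-\varphi(Y-\rho x)$ lies in $[0,1]$. Its derivative is $\varphi(Y-\rho x)(Y-\rho x)(X-x)$, which is bounded by $|X|+|x|$. Hence we may differentiate under the integral and the expectation. Conditioning on $Y$ replaces $X$ by $\hat X$, and Bayes' rule then gives (\ref{termwise}) with $U=\hat X-X$. Thus
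\[
\frac{d}{d\rho}I(X;Y)=\E[Z\hat X]=\E[(Y-\rho\hat X)X]=\rho\,\E[(X-\hat X)^2].
\]

\section{The Extended I-MMSE Relationship in Discrete Time} \label{sec-dt}

We need one piece of notation from~\cite{hs15}. Let $\Phi(w)$ be a random variable for each value $w$ of the message $W$. Then $\E_w[\Phi|Y]$ denotes $\E[\Phi(w)|Y]$, and $\E_W[\Phi|Y]$ is obtained by substituting $w=W$ \emph{after} conditioning. As usual, writing this conditional expectation presupposes that $\Phi(w)$ is integrable.

\begin{thm}[Theorem 3.1 of~\cite{hs15}] \label{thm-dt}
Let $Z_1,\dots,Z_n$ be i.i.d.\ standard normal and independent of $W=W_1^n$, and define $Y=Y_1^n$ by
\[
Y_i=\rho\,g_i(W_1^i,Y_1^{i-1})+Z_i,\qquad i=1,\dots,n,
\]
where each $g_i$ is measurable, and differentiable in its second argument. Write $g_i$ for $g_i(W_1^i,Y_1^{i-1})$, and let $\E_W[\dot g_i|Y]$ refer to $\Phi(w)=\frac{d}{d\rho}g_i(w_1^i,Y_1^{i-1})$. Suppose that for every $i$ and every compact $K\subset\R$,
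\begin{equation} \label{cond-dt}
\E\Big[\sup_{\rho\in K}g_i^2\Big]<\infty,\qquad
\E\Big[\sup_{\rho\in K}\dot g_i^2\Big]<\infty,\qquad
\E\Big[\sup_{\rho\in K}\E_W^2[\dot g_i|Y]\Big]<\infty.
\end{equation}
Then, for every $\rho$,
\begin{align}
\frac{d}{d\rho}I(W;Y)={}&\rho\sum_{i=1}^n\E\big[(g_i-\hat g_i)^2\big]
+\rho^2\sum_{i=1}^n\E\big[g_i\,\E_W[\dot g_i|Y]-\hat g_i\dot g_i\big]\notag\\
&+\rho\sum_{i=1}^n\E\big[Y_i\,(\dot g_i-\E_W[\dot g_i|Y])\big]. \label{formula-dt}
\end{align}
\end{thm}

\begin{proof}
In vector notation, the conditional and unconditional densities of $Y$ are
\[
f(y|w)=\varphi(y-\rho g(w,y)),\qquad f(y)=\int f(y|w)\,\mu(dw).
\]
So $F=f(Y)$ lies in $(0,1)$, and it is continuous in $\rho$ by bounded convergence. Since $f(Y|W)=\varphi(Z)$, we have $I(W;Y)=H(Y)-H(Z)$. Put
\[
S=Z\cdot g,\qquad V=\E[\dot Y|Y],\qquad U=V-\rho\,\E_W[\dot g|Y]-g.
\]
As $\dot Y=g+\rho\dot g$, Condition (\ref{cond-dt}) bounds $\E[|U|^2]$ on compact sets. Steps 1--3 verify (\ref{termwise}).

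\medskip\noindent{\bf Step 1.} For fixed $(w,y)$,
\[
\partial_\rho f(y|w)=\big((y-\rho g(w,y))\cdot g(w,y)\big)\,f(y|w),
\]
and the factor in front equals $S$ at $(W,Y)$. Since $\E[\sup_K|S|]<\infty$, Fubini's theorem shows that for almost every $y$, $f(y)$ is absolutely continuous in $\rho$ with derivative $\int\partial_\rho f(y|w)\mu(dw)$. With $\beta(x)=x(1-x)^k$, the chain rule and Fubini's theorem give
\[
\int\beta(f(y))\,dy\,\Big|_{\rho=a}^{\rho=b}=\int_a^b\E[S\beta'(F)]\,d\rho.
\]
The last integrand is continuous by dominated convergence. Therefore
\begin{equation} \label{score}
\frac{d}{d\rho}\E\big[(1-F)^k\big]=\E\big[S(1-F)^k\big]-k\,\E\big[SF(1-F)^{k-1}\big].
\end{equation}

\noindent{\bf Step 2.} Fix $\rho$. Given $W$, the output $Y$ is a differentiable function of $Z$, and $g_i$ is a continuous function of $Z_1^{i-1}$. The derivative of $Y$ with respect to $Z$ in the direction $g$ equals $\dot Y$, because both solve the recursion $x_i=g_i+\rho\sum_{j<i}x_j\,\partial g_i/\partial y_j$. Gaussian integration by parts (Lemma~\ref{ibp}), applied conditionally on $W$, gives
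\begin{equation} \label{parts}
\E[S\phi(Y)]=\E[\nabla\phi(Y)\cdot\dot Y]
\end{equation}
for every bounded differentiable $\phi$ such that $\nabla\phi(Y)\cdot\dot Y$ is integrable.

\medskip\noindent{\bf Step 3.} For fixed $w$,
\[
-\nabla_y f(Y|w)\cdot\dot Y=f(Y|w)\,(Y-\rho g(w,Y))\cdot\Big(\dot Y-\rho\frac{d}{d\rho}g(w,Y)\Big).
\]
This is integrable because $|z|\varphi(z)$ is bounded. Its conditional expectation given $Y$ is $f(Y|w)\,\xi(w,Y)$, where
\[
\xi(w,Y)=(Y-\rho g(w,Y))\cdot(V-\rho\,\E_w[\dot g|Y]).
\]
So (\ref{parts}), with $\phi(y)=\prod_{j=1}^k(1-f(y|w_j))$, reads
\[
\E\Big[S\prod_{j}(1-f(Y|w_j))\Big]=\sum_{j}\E\Big[f(Y|w_j)\,\xi(w_j,Y)\prod_{l\ne j}(1-f(Y|w_l))\Big].
\]
Now integrate each $w_j$ against $\mu$. By Bayes' rule,
\[
\int f(Y|w)\,\xi(w,Y)\,\mu(dw)=F\,\E[\xi(W,Y)|Y],
\]
and the same holds for $|\xi|$. Since $\xi(W,Y)=Z\cdot U+S$ is integrable, Fubini's theorem applies and yields
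\[
\E\big[S(1-F)^k\big]=k\,\E\big[F(1-F)^{k-1}(Z\cdot U+S)\big].
\]
Together with (\ref{score}), this is (\ref{termwise}).

\medskip\noindent{\bf Step 4.} By Lemma~\ref{series}, the derivative of $I(W;Y)$ is $\E[Z\cdot U]$. We have $\E[Z\cdot g]=0$, $Z=Y-\rho g$ and $\E[Z|Y]=Y-\rho\hat g$. Hence
\[
\E[Z\cdot U]=\E\big[(Y-\rho\hat g)\cdot(g+\rho\dot g)\big]-\rho\,\E\big[(Y-\rho g)\cdot\E_W[\dot g|Y]\big].
\]
Here $\E[(Y-\rho\hat g)\cdot g]=\rho\,\E[(g-\hat g)\cdot g]=\rho\,\E[|g-\hat g|^2]$. The remaining terms are the last two sums in (\ref{formula-dt}).
\end{proof}

\begin{rem}
If every $W_i$ is the message $M$ and $g_i$ is the channel input $X_i$, then $I(W;Y)$ is the directed information from $X_1^n$ to $Y_1^n$, and (\ref{formula-dt}) is the formula for channels with feedback. If $W_i$ is the input and $g_i$ is part of the channel, it is the formula for channels with memory.
\end{rem}

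\begin{rem}
The proof needs neither the differentiability of $f(y)$ in $y$ nor the continuity of $\dot g$ in $\rho$. It also allows $g$ to depend explicitly on $\rho$, provided that $g$ is differentiable in $(\rho,y)$ and the partial derivative $u=\partial_\rho(\rho g)$ is continuous in $(\rho,y)$, with $\E[\sup_K|u(W,Y)|^2]<\infty$. One then takes $S=Z\cdot u$ and uses the direction $u$ in Step 2. The extra term $Z\cdot(u-g)$ appears in both $S$ and $\xi(W,Y)$, so $U$ is unchanged.
\end{rem}

\section{The Extended I-MMSE Relationship in Continuous Time} \label{sec-ct}

In this section $W=W_0^T$ and $Y=Y_0^T$ are paths, and $w$ ranges over $C[0,T]$. Integrals in time are over $[0,T]$ unless stated otherwise, and $\|\cdot\|$ is the norm of $L^2[0,T]$.

\begin{thm} \label{thm-ct}
Let $B$ be a standard Brownian motion independent of $W$, and let
\begin{equation} \label{sde}
Y(t)=\rho\int_0^t g(s,W_0^s,Y_0^s)\,ds+B(t),\qquad t\in[0,T].
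\end{equation}
Write $g(s)$ for $g(s,W_0^s,Y_0^s)$, and suppose that
\begin{itemize}
\item[(a)] $g$ is measurable and is defined for all continuous paths;
\item[(b)] equation (\ref{sde}) has a unique strong solution for each $\rho$;
\item[(c)] for each $s$, almost surely, $g(s,w_0^s,Y_0^s)$ is differentiable in $\rho$ for all $w$;
\item[(d)] for every compact $K\subset\R$, the process
\[
G(s)=\sup_{\rho\in K}|g(s)|+\sup_{\rho\in K,\,w}\Big|\frac{d}{d\rho}g(s,w_0^s,Y_0^s)\Big|
\]
satisfies $\E[\|G\|^2]<\infty$.
\end{itemize}
Then, for every $\rho$,
\begin{align}
\frac{d}{d\rho}I(W;Y)={}&\rho\int\E\big[(g-\hat g)^2\big]ds
+\rho^2\int\E\big[g\,\E_W[\dot g|Y]-\hat g\dot g\big]ds\notag\\
&+\rho^2\int\E[g\dot g]\,ds-\rho\,\E\Big[\E_W\Big[\int\dot g\,dY\,\Big|\,Y\Big]\Big]. \label{formula-ct}
\end{align}
\end{thm}

\begin{rem}
Theorems 4.2 and 4.3 of~\cite{hs15} both assert (\ref{formula-ct}), and both are special cases of Theorem~\ref{thm-ct}. (There, (c) is stated for $w=W$, and differentiability for the other $w$ is part of (d).) They require a moment of order $8+\varepsilon$ for the second supremum in (d), and a Lipschitz condition on $\dot g$ in $\rho$. The first also requires $\int g^2ds$ to be bounded by a constant. The second also requires $\int_0^tg^2ds$ to have no positive atoms and $\int g^2(s,W_0^s,B_0^s)ds$ to be finite. We assume none of these, although the last follows from (d) at $\rho=0$.
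\end{rem}

\subsection{Girsanov's Theorem}

We use the following standard form of Girsanov's theorem, where $\nu$ denotes Wiener measure.

\begin{thm}[Theorem 7.7 of~\cite{ls}]
Let $\eta(t)=\int_0^t\alpha(s,\eta_0^s)ds+B(t)$ be an It\^o process, with $\alpha$ measurable. If $\int\alpha^2(s,\eta_0^s)ds$ and $\int\alpha^2(s,B_0^s)ds$ are almost surely finite, then the law of $\eta$ is equivalent to $\nu$, with density $\exp\{\int\alpha(s,y_0^s)dy(s)-\frac12\int\alpha^2(s,y_0^s)ds\}$.
\end{thm}

Since $Y=B$ at $\rho=0$, Condition (d) supplies both hypotheses for (\ref{sde}) given $W=w$, for almost every $w$. So the law of $(W,Y)$ is equivalent to $\mu\times\nu$, with density
\begin{equation} \label{likelihood}
\Lambda_\rho(w,y)=\exp\Big\{\rho\int g(s,w_0^s,y_0^s)\,dy(s)-\frac{\rho^2}{2}\int g^2(s,w_0^s,y_0^s)\,ds\Big\}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm-ct}}

Subscripts now indicate the value of the parameter, and $I(\rho)=I(W;Y_\rho)$. We compute $I'(\sigma)$ for a fixed $\sigma$. Let $K$ be a compact interval containing $0$ and a neighborhood of $\sigma$. Constants $C$ do not depend on $\rho,\tau\in K$.

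\medskip\noindent{\bf Step 1.} We introduce the replica. Let $\tilde W$ be a copy of $W$ that is independent of $(W,B)$ under the underlying measure $P$, and put $\tilde g_\rho(s)=g(s,\tilde W_0^s,Y_{\rho,0}^s)$. It\^o integrals are defined under $P$, with $W$ and $\tilde W$ known at time $0$. The laws of $(W,Y_\rho)$ and $(\tilde W,Y_\rho)$ are both equivalent to $\mu\times\nu$, so either pair may be substituted in (\ref{likelihood}). Define
\[
L_\rho=\frac{\Lambda_\rho(\tilde W,Y_\rho)}{\int\Lambda_\rho(w,Y_\rho)\,\mu(dw)},\qquad dQ_\rho=L_\rho\,dP,
\]
and write $\E^\rho$ for expectation under $Q_\rho$. Note that $Q_0=P$.

Under $Q_\rho$ the pair $(W,B)$ keeps its law, and given this pair, $\tilde W$ follows the posterior law of $W$ given $Y_\rho$. In particular $(\tilde W,Y_\rho)$ has the same law as $(W,Y_\rho)$. With $a_\rho=\rho(\tilde g_\rho-g_\rho)$, equations (\ref{sde}) and (\ref{likelihood}) give
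\begin{equation} \label{split}
\log L_\rho=\imath_\rho+\ell_\rho,\qquad
\ell_\rho=\log\frac{\Lambda_\rho(\tilde W,Y_\rho)}{\Lambda_\rho(W,Y_\rho)}=\int a_\rho\,dB-\frac12\|a_\rho\|^2.
\end{equation}
Here $\imath_\rho$ is the information density of $(W,Y_\rho)$. It is a function of $(W,B)$ with mean $I(\rho)$.

\medskip\noindent{\bf Step 2.} We bound the difference quotient of $\ell$. For $\rho\neq\sigma$ it is
\[
\Delta_\rho=\frac{\ell_\rho-\ell_\sigma}{\rho-\sigma}=\int c_\rho\,dB-\frac12\int c_\rho(a_\rho+a_\sigma)\,ds,
\qquad c_\rho=\frac{a_\rho-a_\sigma}{\rho-\sigma}.
\]
Let $\Gamma=G+|\tilde g_\sigma|$. By the mean value theorem,
\[
|a_\rho|+|c_\rho|\le C\,\Gamma,\qquad \Gamma\le CG+|\tilde g_\tau|\quad\text{for all }\rho,\tau\in K.
\]
Under $Q_\tau$, $\|G\|$ keeps its law, and $\|\tilde g_\tau\|$ has the law of $\|g_\tau\|\le\|G\|$. Hence
\begin{equation} \label{gamma}
\sup_{\tau\in K}\E^\tau\big[(\|\Gamma\|^2-m)^+\big]\to0\quad\text{as }m\to\infty.
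\end{equation}
Taking $\tau=0$ shows that $\E[\|\Gamma\|^2]<\infty$. By (\ref{split}), $e^{-\imath_\tau}=\E[e^{\ell_\tau}|W,B]$, so Jensen's inequality bounds the relative entropy:
\[
D(Q_\tau\|P)=I(\tau)\le-\E[\ell_\tau]=\tfrac12\E[\|a_\tau\|^2]\le C.
\]
Lemma~\ref{ito} now gives $\E^\tau[(|\Delta_\rho|-C(1+\lambda)\|\Gamma\|^2)^+]\le C/\lambda$ for all $\lambda>0$. Choosing $\lambda$ large and then using (\ref{gamma}), we obtain
\begin{equation} \label{ui}
\delta(m):=\sup_{\rho,\tau}\E^\tau\big[(|\Delta_\rho|-m)^+\big]\to0\quad\text{as }m\to\infty.
\end{equation}

\noindent{\bf Step 3.} We trap the difference quotient of $I$. By (\ref{split}),
\begin{align*}
0\le D(Q_\rho\|Q_\sigma)&=I(\rho)-I(\sigma)+(\rho-\sigma)\,\E^\rho[\Delta_\rho],\\
0\le D(Q_\sigma\|Q_\rho)&=I(\sigma)-I(\rho)-(\rho-\sigma)\,\E^\sigma[\Delta_\rho].
\end{align*}
So $(I(\rho)-I(\sigma))/(\rho-\sigma)$ lies between $-\E^\rho[\Delta_\rho]$ and $-\E^\sigma[\Delta_\rho]$.

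Adding the two lines and using (\ref{ui}) gives $D(Q_\rho\|Q_\sigma)\le C|\rho-\sigma|$. By Pinsker's inequality, $\E|L_\rho-L_\sigma|\to0$ as $\rho\to\sigma$. Truncating $\Delta_\rho$ at $\pm m$, we get
\[
\big|\E^\rho[\Delta_\rho]-\E^\sigma[\Delta_\rho]\big|\le m\,\E|L_\rho-L_\sigma|+2\delta(m),
\]
so the gap between the two bounds tends to $0$.

By dominated convergence, $c_\rho\to\dot a_\sigma$ and $a_\rho\to a_\sigma$ in $L^2(ds\times P)$. Thus $\Delta_\rho\to\int\dot a_\sigma(dB-a_\sigma ds)$ in probability under $P$, hence under $Q_\sigma$, and hence in $L^1(Q_\sigma)$ by (\ref{ui}). So $I'(\sigma)$ exists and equals $-\E^\sigma[\int\dot a_\sigma(dB-a_\sigma ds)]$. Writing $\rho$ for $\sigma$ and dropping subscripts, we have shown that
\begin{equation} \label{compact}
I'(\rho)=\E^\rho\Big[\int\big((g+\rho\dot g)-\tilde g-\rho\dot{\tilde g}\big)\,(dY-\rho\tilde g\,ds)\Big].
\end{equation}

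\noindent{\bf Step 4.} We evaluate the three terms of (\ref{compact}). All the integrands are dominated by $C\Gamma$, so each integral below is $Q_\rho$-integrable by Lemma~\ref{ito}.

In the first term, $g+\rho\dot g$ depends only on $(W,B)$, and averaging over $\tilde W$ turns $\tilde g$ into $\hat g$. This term is therefore
\[
\rho\int\E\big[(g+\rho\dot g)(g-\hat g)\big]ds=\rho\int\E\big[(g-\hat g)^2\big]ds+\rho^2\int\E[g\dot g-\hat g\dot g]\,ds.
\]
The second term vanishes, because under $Q_\rho$ the integral $\int\tilde g\,(dY-\rho\tilde g\,ds)$ has the law of $\int g\,dB$. For the third, the posterior depends only on $Y$, so $\E^\rho[\Phi(\tilde W)]=\E[\E_W[\Phi|Y]]$ by Fubini's theorem. This term is therefore
\[
-\rho\,\E\Big[\E_W\Big[\int\dot g\,dY\,\Big|\,Y\Big]\Big]+\rho^2\int\E\big[g\,\E_W[\dot g|Y]\big]ds.
\]
The sum of the three terms is (\ref{formula-ct}). \qed

\begin{rem}
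The proof does not use the nature of the space in which $W$ takes its values, so $W$ may be a message or a square-integrable input. Without feedback $\dot g=0$, and we recover the continuous-time form of (\ref{immse}) under the finite energy condition alone. The proof is also unchanged if $g$ depends explicitly on $\rho$, provided one assumes, for Girsanov's theorem, that $\int g^2(s,W_0^s,B_0^s)ds<\infty$ almost surely for each $\rho$.
\end{rem}

\section{Possible Future Directions} \label{sec-future}

{\bf Weaker conditions in continuous time.} Condition (d) controls $\dot g$ uniformly in $w$, whereas (\ref{cond-dt}) controls it only at the true message and in conditional mean. We do not know whether a condition of the latter kind suffices for (\ref{formula-ct}).

\medskip\noindent
{\bf Other noise distributions.} The series uses only that the output density is bounded, and the two-sided bound uses only that the likelihoods are positive. It would be interesting to apply them to feedback channels with non-Gaussian noise.

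\section*{Appendix}
\appendix

\section{Key Lemmas}

The first lemma is Gaussian integration by parts, in a form that asks only for the directional derivative to be integrable.

\begin{lem} \label{ibp}
Let $Z$ be standard normal in $\R^n$. Let $u:\R^n\to\R^n$ be continuous, with $u_i(z)$ depending only on $z_1^{i-1}$, and let $\psi$ be bounded and differentiable. If $u(Z)\cdot Z$ and $u(Z)\cdot\nabla\psi(Z)$ are integrable, then
\[
\E[\psi(Z)\,u(Z)\cdot Z]=\E[u(Z)\cdot\nabla\psi(Z)].
\]
\end{lem}

\begin{proof}
With $h=\psi\varphi$, we must show that the integrable function $u\cdot\nabla h$ has integral $0$. Solve $dz/dt=u(z)$ one coordinate at a time. The resulting flow $T_t$ adds to each $z_i$ a function of $z_1^{i-1}$, so it preserves Lebesgue measure. Hence, for almost every $z$, the derivative $(u\cdot\nabla h)(T_tz)$ of $t\mapsto h(T_tz)$ is integrable on $[0,1]$. An everywhere differentiable function with an integrable derivative is the integral of its derivative~\cite[Theorem 7.21]{ru87}. So
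\[
h(T_1z)-h(z)=\int_0^1(u\cdot\nabla h)(T_tz)\,dt.
\]
Integrating over $z$ gives $0=\int u\cdot\nabla h\,dz$.
\end{proof}

The second lemma controls an It\^o integral after a change of measure.

\begin{lem} \label{ito}
Let $B$ be a Brownian motion under $P$, and let $c$ be progressively measurable with $\|c\|<\infty$ almost surely. If $D(Q\|P)<\infty$ and $\lambda>0$, then
\[
\E^Q\Big[\Big(\Big|\int c\,dB\Big|-\frac\lambda2\|c\|^2\Big)^{\!+}\Big]\le\frac{D(Q\|P)+\log3}{\lambda}.
\]
\end{lem}

\begin{proof}
Let $R=\exp\{\lambda|\int c\,dB|-\frac{\lambda^2}{2}\|c\|^2\}$. It is at most the sum of two stochastic exponentials, so $\E[R]\le2$. With $L=dQ/dP$, the left side multiplied by $\lambda$ is at most
\[
\E^Q[\log(1+R)]=D(Q\|P)+\E^Q\Big[\log\frac{1+R}{L}\Big]\le D(Q\|P)+\log\E[1+R],
\]
by Jensen's inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bi81} J.-M. Bismut, ``Martingales, the Malliavin calculus and hypoellipticity under general H\"ormander's conditions,'' \emph{Z. Wahrsch. Verw. Gebiete}, vol.~56, pp.~469--505, 1981.

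\bibitem{bog} ``Bogolyubov inequality,'' \emph{Encyclopedia of Mathematics}, \url{https://encyclopediaofmath.org/wiki/Bogolyubov_inequality}.

\bibitem{dv75} M. D. Donsker and S. R. S. Varadhan, ``Asymptotic evaluation of certain Markov process expectations for large time, I,'' \emph{Comm. Pure Appl. Math.}, vol.~28, pp.~1--47, 1975.

\bibitem{gu05} D. Guo, S. Shamai and S. Verd\'u, ``Mutual information and minimum mean-square error in Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, pp.~1261--1282, 2005.

\bibitem{gu13} D. Guo, S. Shamai and S. Verd\'u, ``The interplay between information and estimation measures,'' \emph{Found. Trends Signal Process.}, vol.~6, no.~4, 2013.

\bibitem{hs15} G. Han and J. Song, ``Extensions of the I-MMSE relationship to Gaussian channels with feedback and memory,'' arXiv:1506.07230, 2015 (also listed as ``Extensions of the I-MMSE relation'').

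\bibitem{hsc} G. Han and J. Song, ``Extensions of the I-MMSE relationship to Gaussian channels with feedback and memory,'' arXiv:1401.3527, corrected version of the paper in \emph{IEEE Trans. Inf. Theory}, vol.~62, 2016.

\bibitem{ls} R. S. Liptser and A. N. Shiryaev, \emph{Statistics of Random Processes I}, 2nd ed., Springer, 2001.

\bibitem{ms20} N. Merhav and I. Sason, ``An integral representation of the logarithmic function with applications in information theory,'' arXiv:1912.05812, 2019.

\bibitem{mi18} L. Miolane, ``Phase transitions in spiked matrix estimation: information-theoretic analysis,'' arXiv:1806.04343, 2018.

\bibitem{pa07} D. P. Palomar and S. Verd\'u, ``Representation of mutual information via input estimates,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, pp.~453--470, 2007.

\bibitem{pp07} F. J. Piera and P. Parada, ``On the relationship between mutual information and minimum mean-square errors in stochastic dynamical systems,'' arXiv:0710.1280, 2007.

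\bibitem{ru87} W. Rudin, \emph{Real and Complex Analysis}, 3rd ed., McGraw-Hill, 1987.

\bibitem{ss16} M. Sedighizad and B. Seyfe, ``A generalized expression for the gradient of mutual information with the application in multiple access channels,'' arXiv:1607.05875, 2016.

\bibitem{us11} A. S. \"Ust\"unel, ``Regularity of the conditional expectations with respect to signal to noise ratio,'' arXiv:1105.1257, 2011.

\bibitem{za05} M. Zakai, ``On mutual information, likelihood ratios, and estimation error for the additive Gaussian channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, pp.~3017--3024, 2005.

\end{thebibliography}

\end{document}
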